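\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\pam}{\textsc{pam}\xspace}

\title{Reachability in Injective Piecewise Affine Maps:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghahremani, Kelmendi, and Ouaknine proved that reachability is decidable for injective piecewise affine maps with two intervals. Their proof rests on a description of the dynamics by Hecke--Mahler series and on a transcendence theorem.

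We give a short proof that needs no number theory beyond prime factorisation. Passing to a first-return map acts on the $p$-adic valuations of the two slopes like a step of Euclid's algorithm. After finitely many steps, either one interval is invariant, or all points on a path to the target have a computable common denominator.
\end{abstract}

\section{Introduction}

A \textbf{piecewise affine map} (\pam) with two intervals is a function $f:[0,1)\to[0,1)$ of the form
\begin{align*}
  f(x)=
  \begin{cases}
    a_1x+b_1 & \text{ if } 0\le x<c,\\
    a_2x+b_2 & \text{ if } c\le x<1,
  \end{cases}
\end{align*}
where $0<c<1$ and all five parameters are rational. For instance,
\begin{align}
  \label{eq:example}
  f(x)=
  \begin{cases}
    \frac12 x+\frac34 & \text{ if } 0\le x<\frac12,\\
    \frac43 x-\frac23 & \text{ if } \frac12\le x<1
  \end{cases}
\end{align}
is an injective \pam, whose image misses $[2/3,3/4)$. In the \textbf{reachability problem} we are given $f$ and two rationals $x_0,t\in[0,1)$, and must determine whether $f^n(x_0)=t$ for some $n\ge0$.

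The problem goes back to Koiran, Cosnard, and Garzon~\cite{KCG}, who showed that its two-dimensional analogue is undecidable. In dimension one no general algorithm is known, even for two intervals; see~\cite{VW} for a recent account. Kurganskyy and Potapov~\cite{KP} (see also the journal version with Bournez~\cite{BKP}) obtained partial results by bounding denominators along orbits. They decide reachability for injective maps with two intervals that have an invariant density bounded away from $0$ and $\infty$~\cite[Theorem~1]{KP}. They also decide it for maps in which no prime divides both the numerator of one slope and the denominator of another~\cite[Theorem~2]{KP}. We call such slopes \emph{compatible}. The injective case with two intervals was settled in full by Ghahremani, Kelmendi, and Ouaknine~\cite{GKO}.

\subsection{Contributions}

We give a new, self-contained proof of that result.

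\begin{theorem}[Ghahremani, Kelmendi, and Ouaknine]
  \label{th:main}
  There is an algorithm that decides reachability for every injective \pam with two intervals.
\end{theorem}

Apart from some easy cases, the proof in~\cite{GKO} has three parts. Maps with a negative slope are treated by a case analysis. Bijections are conjugated to rotations, following Boshernitzan~\cite{Bos}. The remaining maps, such as~\eqref{eq:example}, are treated with the theory of Laurent and Nogueira~\cite{LN}: a transcendence theorem shows that the rotation number is rational, and the attracting cycle is then located with Hecke--Mahler series.

Our proof replaces all three parts by one argument, which does not depend on the signs of the slopes or on surjectivity. Unless one of the intervals is invariant, the first-return map to one of them is again an injective map with two intervals, and up to relabelling its slopes are $a_1a_2$ and $a_2$. Repeating this step makes the slopes compatible, because for every prime $p$,
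\begin{align*}
  v_p(a_1a_2)\,v_p(a_2)=v_p(a_1)\,v_p(a_2)+v_p(a_2)^2.
\end{align*}

The ingredients are known, although we prove each of them below. Lemma~\ref{lem:compatible} is an explicit form of~\cite[Theorem~2]{KP} for two slopes. Lemma~\ref{lem:invariant} is one of the easy cases in~\cite[Lemma~2.1]{GKO}. The construction in Lemma~\ref{lem:return} is a step of Rauzy induction~\cite{Rau}, which was adapted to non-surjective affine maps with two intervals in~\cite{BFG,HW}; the same return maps are used for negative slopes in~\cite[Section~2.1]{GKO}. What is new, to our knowledge, is the observation that this induction leads into the class of Kurganskyy and Potapov. We can stop it there, and so never need to know whether it would otherwise go on forever.

\section{Deciding Reachability for Injective Maps}
\label{sec:proof}

This section contains the whole proof of Theorem~\ref{th:main}. We work in a slightly larger class of maps, so that endpoints need no special care. A \textbf{two-piece map} is an injective map $f:I\to I$ on an interval $I\subseteq[0,1)$, given by a partition of $I$ into intervals $I_1,I_2$ with rational endpoints, and by two affine maps
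\begin{align*}
  f_k(x)=a_kx+b_k,\qquad a_k,b_k\in\rat,\quad a_k\ne0\qquad(k=1,2),
\end{align*}
such that $f=f_k$ on $I_k$. We regard $f_1,f_2$ as bijections of $\rel$. The intervals may come in either order, and each may be open, closed, half-open, a single point, or empty. Every injective \pam with two intervals is a two-piece map, since injectivity rules out zero slopes.

After exchanging the indices if necessary, every two-piece map satisfies
\begin{align}
  \label{eq:dichotomy}
  f(I_1)\subseteq I_1\qquad\text{or}\qquad f(I_1)\subseteq I_2.
\end{align}
Otherwise each of the intervals $f(I_1)$, $f(I_2)$ would meet both $I_1$ and $I_2$. Both would then contain the common endpoint of $I_1$ and $I_2$, contradicting injectivity.

For a prime $p$, let $v_p(x)$ be the exponent of $p$ in the factorisation of the rational $x$, with $v_p(0)=\infty$. Two nonzero rationals $a_1,a_2$ are \textbf{compatible} if $v_p(a_1)v_p(a_2)\ge0$ for every prime~$p$. We first deal with compatible slopes, and then with the two alternatives in~\eqref{eq:dichotomy}.

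\subsection{Compatible Slopes}

\begin{lemma}
  \label{lem:compatible}
  Let $f_k(x)=a_kx+b_k$, $k=1,2$, be rational affine maps with compatible slopes. Let $x_0,x_1,\ldots,x_n=t$ be distinct rationals in $[0,1)$, each obtained from the previous one by applying $f_1$ or $f_2$. If $D\ge1$ is a common denominator of
  \begin{align*}
    x_0,\quad b_1,\quad b_2,\quad t,\quad b_1/a_1,\quad b_2/a_2,
  \end{align*}
  then every $Dx_m$ is an integer, and $n<D$.
\end{lemma}
\begin{proof}
  Fix a prime $p$ and let $R=\{x\in\rat : v_p(Dx)\ge0\}$. This additive group contains the six numbers listed, and is closed under multiplication by any rational $a$ with $v_p(a)\ge0$.

  If $v_p(a_1),v_p(a_2)\ge0$, then both maps $f_k$ send $R$ into itself. Going forwards from $x_0$, we find that every $x_m$ is in $R$. Otherwise $v_p(a_1),v_p(a_2)\le0$ by compatibility, so both maps $f_k^{-1}(x)=x/a_k-b_k/a_k$ send $R$ into itself. Going backwards from $t$, we again find that every $x_m$ is in $R$.

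  As $p$ was arbitrary, the $n+1$ numbers $Dx_m$ are distinct integers in $[0,D)$.
\end{proof}

The points of an orbit up to its first visit to $t$ are distinct. So in each of the following situations we can decide reachability by computing the first $D$ points of the orbit of $x_0$:
\begin{itemize}
\item[(A)] the slopes $a_1,a_2$ are compatible;
\item[(B)] the orbit of $x_0$ stays in a single interval $I_k$.
\end{itemize}
For (B), apply the lemma to the pair $f_k,f_k$, noting that any slope is compatible with itself.

\subsection{Invariant Intervals}

\begin{lemma}
  \label{lem:invariant}
  Reachability is decidable for two-piece maps with $f(I_1)\subseteq I_1$.
\end{lemma}
\begin{proof}
  It suffices to decide whether the orbit of $x_0$ stays in $I_2$. If it does, (B) applies. If it does not, we follow it to its first point in $I_1$, looking for $t$ on the way, and apply (B) from that point.

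  The orbit stays in $I_2$ exactly when all the points $y_n=f_2^n(x_0)$ lie in $I_2$. We check $y_0$ and $y_1$ directly, so assume that both lie in $I_2$. If $y_2=y_0$, there are no other points. If $y_2\ne y_0$, the identity
  \begin{align*}
    y_{n+2}-y_n=a_2^n(y_2-y_0)
  \end{align*}
  shows that the sequences $(y_{2n})$ and $(y_{2n+1})$ are strictly monotone. When $|a_2|\ge1$ they are unbounded, and so leave $I_2$. When $|a_2|<1$ they converge to $b_2/(1-a_2)$, and so stay in $I_2$ if and only if this number lies in the closure of $I_2$.
\end{proof}

\subsection{First Returns}

\begin{lemma}
  \label{lem:return}
  Let $f$ be a two-piece map with $f(I_1)\subseteq I_2$. Then reachability for $f$ reduces effectively to reachability for a two-piece map $g$ with slopes $a_1a_2$ and $a_2$.
\end{lemma}
\begin{proof}
  Define $g:I_2\to I_2$ by
  \begin{align*}
    g(x)=
    \begin{cases}
      f_1(f_2(x)) & \text{ if } x\in J_1:=I_2\cap f_2^{-1}(I_1),\\
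      f_2(x) & \text{ if } x\in J_2:=I_2\cap f_2^{-1}(I_2).
    \end{cases}
  \end{align*}
  The sets $J_1,J_2$ are intervals with rational endpoints that partition $I_2$, and $g$ is injective on each. If $g(x)=g(y)$ with $x\in J_1$ and $y\in J_2$, then $f(f(x))=f(y)$, so $y=f(x)\in I_1$, which is false. Hence $g$ is a two-piece map, and it has the stated slopes.

  The orbit under $g$ of a point of $I_2$ is its orbit under $f$ with the points of $I_1$ deleted. It therefore remains only to move $x_0$ and $t$ into $I_2$. If $x_0=t$, the answer is yes. Otherwise, if $x_0\in I_1$, replace it by $f(x_0)$. Now $x_0\in I_2$. If $t\in I_1$, then $t\ne x_0$ and $t\notin f(I_1)$, so the orbit can arrive at $t$ only from $t'=f_2^{-1}(t)$, and only if $t'\in I_2$. In this case we answer no if $t'\notin I_2$, and replace $t$ by $t'$ if $t'\in I_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
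  We decide reachability for all two-piece maps, by recursion on the natural number
  \begin{align*}
    \kappa(f)=\sum_{p\text{ prime}}\max\bigl\{0,\,-v_p(a_1)v_p(a_2)\bigr\}.
  \end{align*}
  If $\kappa(f)=0$, the slopes are compatible and (A) applies. Suppose that $\kappa(f)>0$, and choose the indices so that~\eqref{eq:dichotomy} holds; this does not affect $\kappa(f)$. If $f(I_1)\subseteq I_1$, we use Lemma~\ref{lem:invariant}. If $f(I_1)\subseteq I_2$, we pass to the map $g$ of Lemma~\ref{lem:return}. This replaces each product $v_p(a_1)v_p(a_2)$ by
  \begin{align*}
    v_p(a_1a_2)\,v_p(a_2)=v_p(a_1)\,v_p(a_2)+v_p(a_2)^2.
  \end{align*}
  No product decreases. Every negative product strictly increases, since it has $v_p(a_2)\ne0$, and there is at least one such product. Thus $\kappa(g)<\kappa(f)$, and the recursion terminates.
\end{proof}

\begin{example}
  Let $f$ be the map~\eqref{eq:example}, with $x_0=1/2$ and $t=7/8$. Here $\kappa(f)=2$ and $f(I_1)=[3/4,1)\subseteq I_2$. The first-return map to $I_2$ is
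  \begin{align*}
    g(x)=
    \begin{cases}
      \frac23x+\frac5{12} & \text{ if } \frac12\le x<\frac78,\\
      \frac43x-\frac23 & \text{ if } \frac78\le x<1.
    \end{cases}
  \end{align*}
  Its slopes are compatible, and Lemma~\ref{lem:compatible} holds with $D=24$. The orbit of $x_0$ under $g$ begins $1/2,\ 3/4,\ 11/12,\ 5/9$. Since $24\cdot 5/9$ is not an integer, $t$ is never reached.
\end{example}

\section{Related Problems}

The \textbf{periodic orbit problem} asks whether $f^n(x_0)=f^m(x_0)$ for some $n>m\ge0$. In~\cite[Section~3]{GKO} it is decided by going through the families of maps once more. It also follows directly from Theorem~\ref{th:main}, and so has an elementary proof as well.

\begin{corollary}
  There is an algorithm that decides the periodic orbit problem for every injective \pam with two intervals.
\end{corollary}
\begin{proof}
  By injectivity, $f^n(x_0)=f^m(x_0)$ is equivalent to $f^{n-m}(x_0)=x_0$. So the question is whether $x_0$ is reachable from $f(x_0)$.
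\end{proof}

We have not reproved the further results of~\cite[Section~3]{GKO} on reaching a target interval: Lemma~\ref{lem:compatible} uses the denominator of $t$, and so needs the target to be a point. The argument is also specific to two intervals. With three slopes, replacing $a_1$ by $a_1a_2$ can decrease the product $v_p(a_1)v_p(a_3)$, and we do not know of a substitute for $\kappa$.

\end{document}
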